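\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mk}[1]{M_{0,#1}^{\mathrm{trop}}}
\newcommand{\Mb}[1]{\overline{M}_{0,#1}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf{1}}

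\begin{document}
\title{Moduli spaces of rational curves with colliding markings and balanced fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all moduli spaces of nodal rational curves with colliding smooth markings whose tropical counterpart can be embedded as a balanced fan of the expected dimension. With two exceptions on five markings, they come from colourings of the markings. No heavy marking is required, and without one the fans are in general not Bergman fans. We also find all modular compactifications of $M_{0,n}$, in the sense of Smyth, that are tropical compactifications of their locus of smooth curves. Both results use a criterion that applies to an arbitrary set of boundary divisors. Below the expected dimension the heavy/light criterion for Hassett spaces fails, and deciding whether a balanced embedding exists is both NP-hard and coNP-hard.
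\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix $n\geq 4$. A \emph{collision complex} is a simplicial complex $K$ with vertex set $[n]=\{1,\dots,n\}$ such that $[n]$ is not a union of two faces. A tree of projective lines with $n$ smooth markings is \emph{$K$-stable} if coinciding markings form a face, every component has at least three special points, and the markings on a component with a single node do not form a face. Such curves have a smooth proper moduli space $\Mb{K}$. By Blankers and Bozlee~\cite{BB}, every modular compactification of $M_{0,n}$ by nodal curves with smooth markings is of this form. Hassett's space $\Mb{w}$~\cite{Has03}, for weights $0<w_i\leq 1$ of sum greater than $2$, is the case $K_w=\{I:\sum_{i\in I}w_i\leq 1\}$. We write $M_{0,K}$ for the locus of smooth curves and $\mk{K}$ for the cone complex of metrized dual trees.

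Cavalieri, Hampe, Markwig and Ranganathan~\cite{CHMR} raised three questions about Hassett spaces. They make sense for every $K$.
\begin{enumerate}[(A)]
\item Does $\mk{K}$ embed in a vector space as a balanced fan?
\item Is such a fan obtained by tropicalizing $M_{0,K}$, and does it come from a matroid?
\item Can the compactification be recovered as a closure in a toric variety?
\end{enumerate}
For weights with at least two heavy entries, they proved that (A) has a positive answer exactly in the \emph{heavy/light} case, where $K_w$ is a simplex together with isolated vertices, and that (B) and (C) then have positive answers too. Fry~\cite{Fry19,Fry22} extended this to stability conditions given by a graph, again with a distinguished heavy marking, that is, an isolated vertex of $K$.

We impose no condition on $K$. A \emph{balanced embedding} of a cone complex is an injective map to a real vector space, linear on each cone, whose image is a pure-dimensional rational fan that is balanced for some positive weights. The map need not have any modular meaning. Our first result answers (A) in the expected dimension.

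\begin{customthm}{I}\label{thmI}
The complex $\mk{K}$ has a balanced embedding of dimension $n-3$ if and only if $K$ is of one of the following types:
\begin{enumerate}[\upshape(i)]
\item a disjoint union of at least three simplices;
\item the disjoint union of a simplex on a set $A$ and the boundary of a simplex on a set $B$, with $|A|\geq 2$ and $|B|\geq 3$;
\item $n=5$, and $K$ is a $5$-cycle, or the disjoint union of an edge and a path with two edges.
\end{enumerate}
\end{customthm}

In types (i) and (ii) we call the connected components of $K$ the \emph{colours}. Question (B) has the following answer.

\begin{customthm}{II}\label{thmII}
In types {\upshape(i)} and {\upshape(ii)}, the units of $M_{0,K}$ embed $\mk{K}$ as a unimodular fan $\Sigma_K$. This fan, with all weights $1$, is the tropicalization of the image of $M_{0,K}$ in its intrinsic torus. In type {\upshape(iii)} the units do not embed $\mk{K}$. The support of $\Sigma_K$ is a Bergman fan if and only if $K$ has an isolated vertex or is of type {\upshape(ii)} with $|A|=2$.
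\end{customthm}

We answer (C) for all modular compactifications in the sense of Smyth~\cite{Smy13}. In these, curves may have rational $m$-fold points, and markings may lie at singular points. Each of them has a collision complex $K$, and its locus of smooth curves is $M_{0,K}$.

\begin{customthm}{III}\label{thmIII}
A modular compactification $\cM$ of $M_{0,n}$ is a tropical compactification of its locus of smooth curves if and only if
\begin{enumerate}[\upshape(T1)]
\item its collision complex $K$ is of type {\upshape(i)}, and
\item every singular point of every curve in $\cM$ is either an unmarked triple point, or a node whose markings, if any, all have the same colour.
\end{enumerate}
In that case $\cM$ is the closure of $M_{0,K}$ in the toric variety of an explicit coarsening of $\Sigma_K$. For $\cM=\Mb{K}$ the fan is $\Sigma_K$ itself.
\end{customthm}

The fans $\Sigma_K$ belong to a larger family, in which an arbitrary set of boundary divisors of $\Mb{n}$ is declared to be interior. The next statement is made precise in Theorem~\ref{thm-splits}.

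\begin{customthm}{IV}\label{thmIV}
Let $\cS$ be any set of splits of $[n]$ containing the trivial ones. The complex of trees with no bounded edge in $\cS$ has a balanced embedding for which the reduction map from $\mk{n}$ is linear if and only if, whenever two crossing splits $I,J$ lie in $\cS$, so do $I\cap J$, $I\setminus J$, $J\setminus I$, $I\cup J$ and $I\triangle J$.
\end{customthm}

One would like to remove the dimension hypothesis from Theorem~\ref{thmI}. This is often possible, but in general it is not, even for Hassett spaces.

\begin{customthm}{V}\label{thmV}
\begin{enumerate}[\upshape(1)]
\item If $K$ has three pairwise disjoint non-faces, or two disjoint non-faces of size two, then Theorem~\ref{thmI} holds without the dimension hypothesis. This applies to $K_w$ whenever $\sum w_i>4$.
\item The Bergman fan of every loopless uniform matroid is $\mk{w}$ for some $w$ that is not heavy/light.
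\item For $w$ given in binary, deciding whether $\mk{w}$ has a balanced embedding is NP-hard and coNP-hard.
\end{enumerate}
\end{customthm}

We do not classify the balanced complexes of dimension less than $n-3$. By (3), unless $\mathrm{NP}=\mathrm{coNP}$, no such classification can provide short certificates for either answer.

\subsection{Context and motivation}
The space of trees $\mk{n}$ is the tropicalization of $M_{0,n}$~\cite{SS04}. It is the Bergman fan of a complete graph~\cite{AK06}, and its toric variety recovers $\Mb{n}$~\cite{Tev07,GM10}. The extensions in~\cite{CHMR,Fry19,Fry22} root all trees at a heavy marking and pass to a graphic matroid on the other markings. The fans found there are those of type (i) with an isolated vertex. The fan of type (ii) is the space of tropically collinear points, which Markwig and Yu~\cite{MY09} described as a subcomplex of a space of trees. Theorem~\ref{thmII} shows that the remaining complexes of type (i) give fans that are not matroidal.

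In place of matroids we use quartets, adapting Buneman's description of an edge length as a minimum over quartets~\cite{Bun71}. The obstruction coming from three markings in the proof of Theorem~\ref{thmI} is the one used in~\cite{CHMR} and by Fry. Without a heavy marking it leaves an infinite family undecided, which we exclude by a rigidity argument. The use of cross-ratios to embed a compactification goes back to~\cite{Tev07,HKT09}.

\begin{remark}
Theorem I in the introduction of~\cite{CHMR} is worded for all $w$, while the proof given there assumes two heavy entries. Theorem~\ref{thmV}(2) shows that some hypothesis is needed. It does not conflict with the statement proved in that paper.
\end{remark}

\subsection{Outline}
Section~\ref{sec-trop} is combinatorial. After the preliminaries, it proves Theorems~\ref{thmIV}, \ref{thmI} and~\ref{thmII}, in that order. Section~\ref{sec-alg} recalls Smyth's compactifications and proves Theorem~\ref{thmIII}, first for $\Mb{K}$ and then in general. Section~\ref{sec-low} proves Theorem~\ref{thmV}. We work over $\mathbb C$ with the trivial valuation.

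\section{Tropical moduli spaces of rational curves with colliding markings}\label{sec-trop}

\subsection{Trees, units and balanced fans}

\subsubsection{The space of trees}
A \emph{split} is a partition of $[n]$ into two nonempty sides, and we name it by either side. It is \emph{trivial} if one side is a singleton. Two splits \emph{cross} if each side of one meets each side of the other. A stable marked tree is determined by the splits of its bounded edges, which we simply call its \emph{edges}, and every set of pairwise non-crossing nontrivial splits occurs. We use the same symbol for a tree and its cone in $\mk{n}$. We abbreviate $\{i,j\}$ to $ij$, and a disjoint union $A\cup B$ to $AB$.

The lattice $\Lambda$ of units of $M_{0,n}$ modulo constants consists of the monomials $m=\prod p_{ij}^{m_{ij}}$ in the Pl\"ucker coordinates with $\sum_j m_{ij}=0$ for all $i$. Let $N$ be the dual lattice. The order of vanishing along the boundary divisor $D_I$ is the vector $v_I\in N$ given by $\langle m,v_I\rangle=\sum_{ij\subseteq I}m_{ij}$. Thus $v_I=v_{I^c}=\sum_{ij\subseteq I}v_{ij}$, this vector is zero for trivial $I$, and the linear relations among the $v_{ij}$ are generated by $\sum_j v_{ij}=0$. Sending a metric tree $x$ with edge lengths $\ell_I(x)$ to $\sum\ell_I(x)v_I$ identifies $\mk{n}$ with the tropicalization of $M_{0,n}$, with multiplicities $1$~\cite{SS04,Tev07,GM10}. For a partition of $[n]$ into nonempty sets $A,B,C,D$, counting pairs gives
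\begin{equation}\label{eq-four}
v_{AB}+v_{AC}+v_{BC}=v_A+v_B+v_C+v_D.
\end{equation}

A split \emph{displays} the quartet $ij|kl$ if $i,j$ lie on one side and $k,l$ on the other. The \emph{cross-ratio} $p_{ij}p_{kl}/p_{ik}p_{jl}$ pairs with $v_I$ to $1$ if $I$ displays $ij|kl$, to $-1$ if $I$ displays $ik|jl$, and to $0$ otherwise.

\subsubsection{Balanced embeddings}
Let $\varphi$ be a balanced embedding of a simplicial cone complex. The star of a ray inherits a balanced embedding in the quotient by that ray. We use two further facts.
\begin{enumerate}[(B1)]
\item If $\tau$ has codimension one, a strictly positive combination of the rays that extend $\tau$ to a maximal cone lies in the span of $\varphi(\tau)$. So $\tau$ lies in at least two maximal cones, and if there are exactly two, their images have the same span.
\item Three $d$-dimensional cones with a common facet cannot be embedded in one $d$-dimensional vector space, since two of them would lie on the same side of the facet.
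\end{enumerate}

\subsection{Projections of the space of trees}

\begin{defn}
A \emph{split system} $\cS$ is a set of splits containing the trivial ones. It is \emph{closed} if for all crossing $I,J\in\cS$ the splits $I\cap J$, $I\setminus J$, $J\setminus I$, $I\cup J$ and $I\triangle J$ lie in $\cS$.
\end{defn}

Let $\mk{\cS}\subseteq\mk{n}$ be the subcomplex of trees with no edge in $\cS$. The \emph{reduction map} $r_\cS:\mk{n}\to\mk{\cS}$ contracts the edges that lie in $\cS$. Let $\Lambda_\cS\subseteq\Lambda$ be the annihilator of the $v_I$ with $I\in\cS$. This is the lattice of units of $\Mb{n}\setminus\bigcup_{I\notin\cS}D_I$. Let $T_\cS$ be the torus with character lattice $\Lambda_\cS$, let $N_\cS$ be the dual lattice, and let $\pr_\cS$ be the projection from $N_\R$ to $(N_\cS)_\R$.

For a collision complex $K$, let $\cS(K)$ consist of the splits having a side in $K$. Then $\mk{K}=\mk{\cS(K)}$. The preimage of $M_{0,K}$ under the birational morphism $\Mb{n}\to\Mb{K}$ is the open set just described, so $\Lambda_{\cS(K)}$ is the lattice of units of $M_{0,K}$. We abbreviate the subscript $\cS(K)$ to $K$.

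\begin{theorem}\label{thm-splits}
For a split system $\cS$ the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item There is a balanced embedding $\varphi$ of $\mk{\cS}$ such that $\varphi\circ r_\cS$ extends to a linear map on $N_\R$.
\item The projection $\pr_\cS$ is injective on $\mk{\cS}$.
\item The system $\cS$ is closed.
\end{enumerate}
Suppose these hold and $\cS$ omits some split. Then $\Sigma_\cS=\pr_\cS(\mk{\cS})$ is a unimodular fan, pure of dimension $n-3$. With all weights $1$, it is balanced and is the tropicalization of the closure of the image of $M_{0,n}$ in $T_\cS$.
\end{theorem}

\begin{ex}\label{ex-colour}
Colour $[n]$, and let $\cS$ consist of the splits with a monochromatic side. If two such splits cross, their monochromatic sides meet, so their union is monochromatic. Hence $\cS$ is closed. It omits a split exactly when there are two disjoint bichromatic pairs, that is, when no colour is used more than $n-2$ times. If $K$ is of type (i) or (ii), then $\cS(K)$ is of this form.

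More generally, take a stable marked tree and distinguish some of its vertices. The edges of the tree, together with all unions of branches at a distinguished vertex, form a closed system. By the decomposition theory of Cunningham and Edmonds~\cite{CE80} every closed system arises in this way, although we will not use this.
\end{ex}

We say that a system displays a quartet if one of its members does.

\begin{lemma}\label{lem-quartet}
Let $\cS$ and $\cS'$ be closed, and let $J$ belong to neither. Then $J$ displays a quartet that is displayed by neither $\cS$ nor $\cS'$.
\end{lemma}
\begin{proof}
Two intersecting sides of members of $\cS$ whose union is not $[n]$ are nested or cross, so their union is in $\cS$. Allow $i=j$ or $k=l$ in the symbol $ij|kl$, in which case a trivial split displays it. For fixed $i,j\in J$, the condition ``$\cS$ displays $ij|kl$'' is then an equivalence relation on $k,l\in J^c$, and likewise with the roles of $J$ and $J^c$ exchanged. So we obtain an equivalence relation on $J$ by declaring $i\sim j$ if $\cS$ displays $ij|kl$ for all $k,l\in J^c$.

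Suppose $i\sim j$, and fix $k\in J^c$. For each $l\in J^c$ choose a member of $\cS$ that contains $k,l$ and avoids $i,j$. The complement of their union is a member $I_{ij}$ of $\cS$ with $i,j\in I_{ij}\subseteq J$. If $\sim$ had only one class, then $J=\bigcup_j I_{ij}$ would lie in $\cS$. Hence $\sim$ has at least two classes, and so does the relation $\sim'$ defined by $\cS'$.

If two equivalence relations on a set each have at least two classes, some pair is inequivalent for both. Choose such a pair $i,j$ for $\sim$ and $\sim'$. The two relations on $J^c$ attached to $i,j$ then each have at least two classes. Choose $k,l$ inequivalent for both.
\end{proof}

\begin{lemma}\label{lem-unit}
Let $\cS$ be closed, let $J\notin\cS$, and let $\tau$ be any tree. There is a cross-ratio $m\in\Lambda_\cS$ such that $\langle m,v_J\rangle=1$, $\langle m,v_I\rangle\geq 0$ for all $I$ not crossing $J$, and $\langle m,v_I\rangle\leq 0$ for all edges $I\neq J$ of $\tau$.
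\end{lemma}
\begin{proof}
The trivial splits and the edges of $\tau$ other than $J$ form a closed system $\cS'$, since no two of them cross. Let $ij|kl$ be the quartet given by Lemma~\ref{lem-quartet}. If members of $\cS$ displayed both $ik|jl$ and $il|jk$, they would cross, and their symmetric difference would display $ij|kl$. After exchanging $k$ and $l$ we may therefore assume that $\cS$ does not display $ik|jl$. Take $m=p_{ij}p_{kl}/p_{ik}p_{jl}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-splits}]
Assume (a). The linear map kills $v_I$ for $I\in\cS$, so it factors through $\pr_\cS$. This gives (b).

Assume (b), and let $I,J\in\cS$ cross. Put $A=I\cap J$, $B=I\setminus J$, $C=J\setminus I$ and $D=(I\cup J)^c$. By~\eqref{eq-four}, the trees $v_{BC}$ and $v_A+v_B+v_C+v_D$ have the same projection, so they have the same reduction. They have no common edge, so both reductions are zero. This is (c).

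Assume (c). Let $x,y\in\mk{\cS}$ have the same projection, and let $J$ be an edge of $x$. Apply Lemma~\ref{lem-unit} to $J$ and the tree of $y$. We get
\[
\ell_J(x)\leq\langle m,x\rangle=\langle m,y\rangle\leq\ell_J(y).
\]
By symmetry $x=y$, which proves (b). If $J$ is an edge of $\tau\in\mk{\cS}$, the lemma gives $m\in\Lambda_\cS$ that is $1$ on $v_J$ and $0$ on the other rays of $\tau$. So $\Sigma_\cS$ is unimodular.

If $\cS$ contains every split, the complex is a point and (a) is trivial. Otherwise a maximal cone $\tau$ has at least one edge. Suppose $\tau$ has a vertex of valence at least $4$. One of its branches $A$ is an edge, so $A\notin\cS$. Group the other branches into $B,C,D$. By maximality $AB$ and $AC$ lie in $\cS$, and closedness gives $A\in\cS$, a contradiction. Hence $\Sigma_\cS$ is pure of dimension $n-3$. At a cone of codimension one, the projection of~\eqref{eq-four} is the balancing condition with weights $1$. So (a) holds with $\varphi=\pr_\cS$.

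Finally, cones of $\mk{n}$ with an edge in $\cS$ drop dimension under $\pr_\cS$. So $\Sigma_\cS$ with weights $1$ is the push-forward of the cycle $\mk{n}$. By the Sturmfels--Tevelev formula~\cite{ST08}, this push-forward is the tropicalization of the closure of the image, multiplied by the degree of the map. That degree must therefore be $1$.
\end{proof}

\subsection{Arbitrary balanced embeddings}
One family of complexes in Theorem~\ref{thmI} needs a separate argument, which we give first. Let $L$ be the cone complex consisting of three rays. Denote the rays of $L^t$ by $a_r,b_r,c_r$ for $1\leq r\leq t$, and call its cones \emph{orthants}. Let $L^t_-$ be obtained by removing the interiors of the two orthants $\langle a_1,\dots,a_t\rangle$ and $\langle b_1,\dots,b_t\rangle$.

\begin{prop}\label{prop-rigid}
For $t\geq 3$, no simplicial subdivision of $L^t_-$ has a balanced embedding.
\end{prop}

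In the next two lemmas, $\varphi$ is a balanced embedding of a simplicial subdivision of $L^t$, or of $L^t_-$ with $t\geq 3$. Write $\bar u$ for the image of a generator of a ray $u$, write $V_F$ for the span of the image of an orthant $F$, and write $P_r$ for the span of $\bar a_r,\bar b_r,\bar c_r$. By injectivity $P_r$ has dimension $2$ or $3$. Call $F$ \emph{full} if it lies in no removed orthant. Every orthant containing some $c_r$ is full.

\begin{lemma}\label{lem-flat}
If $F$ is full, then $\dim V_F=\dim F$. If moreover $\dim F=t-1$, the spans of the three maximal orthants containing $F$ are distinct, and each lies in the sum of the other two.
\end{lemma}
\begin{proof}
By (B1), adjacent maximal cones inside one maximal orthant have the same span. This proves the first claim for maximal $F$. A smaller full $F$ is a facet of three full orthants obtained by adding a ray from one factor. By descending induction their spans have dimension $\dim F+1$, and by (B2) they are not all equal. So $\dim V_F=\dim F$. If $\dim F=t-1$, then modulo $V_F$ the three orthants give three distinct rays with a strictly positive relation. Such rays lie in a plane and are pairwise independent.
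\end{proof}

\begin{lemma}\label{lem-planes}
Every $P_r$ is a plane. For $L^t$, the sum $\sum_r P_r$ is direct. For $L^t_-$, the sum $\R\bar c_r+\sum_{s\neq r}P_s$ is direct for each $r$.
\end{lemma}
\begin{proof}
Let $V$ be the span of the image of $\varphi$. The join of $t$ three-point sets does not embed in the sphere $S^{2t-2}$, by van Kampen~\cite{vK33}. So $\dim V\geq 2t$ in the case of $L^t$. We use induction on $t$. The case $t=1$ is (B1).

Let $t=2$. For a ray $u$ of the first factor, the three planes $V_{\langle u,u'\rangle}$ span a three-dimensional space $W_u$ containing $P_2$, by Lemma~\ref{lem-flat}. The three spaces $W_u$ span $V$. If $\dim P_2=3$ then $V=P_2$, which is too small. So $P_2$ is a plane, and so is $P_1$. At most one $\bar u'$ is opposite to $\bar u$, so two of the planes $V_{\langle u,u'\rangle}$ lie in $P_1+P_2$. These two span $W_u$. Hence $V=P_1+P_2$, and the sum is direct because $\dim V\geq 4$.

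Let $t\geq 3$, and consider either complex. The star of $c_r$ is a subdivision of $L^{t-1}$, with a balanced embedding in $V/\R\bar c_r$. Let $u$ be a ray of a factor $s\neq r$. By Lemma~\ref{lem-flat}, the corresponding ray of the star spans the same line as the class of $\bar u$, unless $\bar u$ is opposite to $\bar c_r$. Suppose it is opposite, and choose $q\neq r,s$. By injectivity $\bar c_q$ is not on the line through $\bar c_r$ and $\bar u$. The induction hypothesis for the star of $c_q$ then makes $\bar c_r$ and $\bar u$ independent, which is absurd.

The induction hypothesis for the star of $c_r$ now says that the images of the $P_s$ with $s\neq r$ in $V/\R\bar c_r$ are planes with direct sum. Suppose $\dim P_s=3$. Then $P_s$ contains $\bar c_r$ for every $r\neq s$. Take distinct $q,r\neq s$. Modulo $\bar c_r$, the nonzero class of $\bar c_q$ lies in the images of both $P_s$ and $P_q$, a contradiction. So each $P_s$ is a plane, and $\R\bar c_r+\sum_{s\neq r}P_s$ is direct.

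For $L^t$, any ray can play the role of $c_r$. So the generators of a maximal orthant $F$ have independent images, and these span $V_F$. Therefore $V=\sum P_r$, and the sum is direct because $\dim V\geq 2t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-rigid}]
Suppose $\varphi$ exists. By Lemmas~\ref{lem-flat} and~\ref{lem-planes}, if a maximal orthant $F$ contains some $c_r$, then $V_F$ is spanned by the images of the generators of $F$. The three maximal orthants containing $\langle c_2,\dots,c_t\rangle$ have distinct spans, so $\bar a_1,\bar b_1,\bar c_1$ are pairwise independent. The same holds in each factor.

The orthant $\langle a_2,\dots,a_t\rangle$ lies in only two maximal orthants, obtained by adding $b_1$ or $c_1$. By (B1) they have the same span. Hence $P_1$ lies in the span of $\bar c_1,\bar a_2,\dots,\bar a_t$. In the same way it lies in the span of $\bar c_1,\bar b_2,\dots,\bar b_t$. By Lemma~\ref{lem-planes} these two spaces meet in the line $\R\bar c_1$. This is a contradiction.
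\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmI}]
Types (i) and (ii) have balanced embeddings of dimension $n-3$, by Example~\ref{ex-colour} and Theorem~\ref{thm-splits}. For the $5$-cycle, $\mk{K}$ is the cone over a pentagon, which embeds as a complete fan in $\R^2$. For the other complex of type (iii), let the edges of $K$ be $ac$, $bc$ and $rs$. Then $\mk{K}$ is the cone over the union of the three paths
\[
(cr,\,as,\,br,\,cs),\qquad (cr,\,bs,\,ar,\,cs),\qquad (cr,\,ab,\,cs).
\]
It embeds as a subdivision of the product of $\R$ and a tropical line, with $cr$ and $cs$ sent to opposite rays of $\R$.

Conversely, assume there is a balanced embedding of dimension $n-3$. If $n=4$, there are at least two rays, so $K$ has at most one edge and is of type (i). Let $n\geq 5$, and let $G$ be the graph whose edges are the pairs $ij\notin\cS(K)$. No face of $K$ contains an edge of $G$. The graph has two properties.
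\begin{enumerate}[(G1)]
\item A split lies outside $\cS(K)$ if and only if each of its sides contains an edge of $G$.
\item A triple that spans exactly one edge of $G$ meets every edge of $G$.
\end{enumerate}
Indeed, by purity every ray lies in a trivalent tree of $\mk{K}$, and on each side of an edge such a tree has a vertex carrying two ends. This gives (G1). In particular $G$ has an edge, and every edge of $G$ is disjoint from another. Suppose a triple $ijk$ spans only $ij$ and misses some edge. Then $ijk$ is a ray, and a trivalent tree of $\mk{K}$ containing it has the edge $ij$. Contracting $ij$ gives a cone of codimension one in only one maximal cone, contrary to (B1). This gives (G2).

Suppose first that no triple spans exactly one edge. Then non-adjacency in $G$ is an equivalence relation, and we call its classes colours. Faces of $K$ are monochromatic. By (G1), every monochromatic set is a face or the complement of a face. If there are at least three colours, it follows that $K$ is of type (i). If there are two colours, each is used at least twice, exactly one of the two classes is a face, and all smaller monochromatic sets are faces. So $K$ is of type (ii), or of type (i) when the class that is not a face has two elements.

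Now suppose that a triple $abc$ spans only the edge $ab$. Let $R$ be its complement and put $t=|R|\geq 2$. By (G2), $R$ spans no edge. An edge disjoint from $ab$ therefore has the form $cr$ with $r\in R$. For any other $s\in R$ the triple $crs$ misses $ab$, so $cs$ is an edge by (G2). Thus $c$ is adjacent to all of $R$. For $r\in R$, the triple $abr$ misses an edge $cs$, so $r$ is adjacent to $a$ or to $b$.

Assume that some $r\in R$ is adjacent to only one of them, say $b$. Then $acr$ spans exactly one edge, so by (G2) no other element of $R$ is adjacent to $b$. Hence any other $s\in R$ is adjacent to $a$ and not to $b$. The same argument applied to $s$ shows that no element of $R\setminus s$ is adjacent to $a$. So $t=2$ and $G$ is a $5$-cycle. In the remaining case, $G$ is the complete bipartite graph on $abc$ and $R$, with the edge $ab$ added. If $t=2$, then in both cases every triple contains an edge of $G$. By (G1), $K$ is then the complementary graph of $G$, which is of type (iii).

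It remains to exclude the last graph $G$ for $t\geq 3$. By (G1), the rays of $\mk{K}$ are the sets $uP$ with $u\in\{a,b,c\}$ and $\emptyset\neq P\subseteq R$, other than $aR$ and $bR$. Two sets $uP$ and $u'P'$ are non-crossing exactly when $u=u'$ and $P,P'$ are nested, or $u\neq u'$ and $P,P'$ are disjoint. Send $uP$ to $\sum_{r\in P}u_r\in L^t$. If $aR$ and $bR$ were included, this would give the subdivision of $L^t$ obtained by ordering the coordinates that lie on the same ray of $L$. The cones containing $aR$ or $bR$ fill the interiors of the two orthants removed in $L^t_-$. So $\mk{K}$ is a subdivision of $L^t_-$, contrary to Proposition~\ref{prop-rigid}.
\end{proof}

\begin{remark}
A complex $K_w$ cannot have faces $ab$ and $cd$ such that $ac$ and $bd$ are non-faces. This rules out types (ii) and (iii), and it allows at most one colour with more than one marking in type (i). So for Hassett spaces Theorem~\ref{thmI} gives the heavy/light criterion of~\cite{CHMR}.
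\end{remark}

\subsection{Comparison with Bergman fans}
Let $\mathsf M$ be a loopless matroid on a set $E$. Its Bergman fan $B'(\mathsf M)\subseteq\R^E/\R\one$ has one cone for each flag of proper nonempty flats $F$, spanned by the indicator vectors $e_F$~\cite{AK06}. The star of $e_F$ has support $B'(\mathsf M|F)\times B'(\mathsf M/F)$. The coordinate projection to $\R^F/\R\one$ maps $B'(\mathsf M)$ onto $B'(\mathsf M|F)$ and induces the first projection on this star. In Theorem~\ref{thmII}, being a Bergman fan means that a lattice isomorphism carries the support of $\Sigma_K$ onto that of some $B'(\mathsf M)$. As $\Sigma_K$ spans its ambient space, $\mathsf M$ is then simple.

Let $K$ be of type (i) with $k\geq 3$ colours, each used at least twice. We write $v_I$ also for its image in $N_K$. The space $(N_K)_\R$ is spanned by the $v_{xy}$ with $xy$ bichromatic, and the relations among them are $\sum(\lambda_x+\lambda_y)v_{xy}=0$. Fix a bichromatic pair $ab$ and put $I=[n]\setminus ab$. Every colour occurs in $I$. Let $H$ be the set of bichromatic pairs in $I$, and let $\St$ be the star of $v_{ab}$ in $\Sigma_K$. A relation involving only $ab$ and $H$ has $\lambda_a=\lambda_b=-\lambda_x$ for all $x\in I$. Hence $\St$ spans $\R^H/\R\one$.

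Call a set \emph{rainbow} if its elements have distinct colours. For a rainbow set $J\subseteq I$ with $|J|\geq 3$, let $\pi_J$ be the projection of $\R^H/\R\one$ to the coordinates given by pairs in $J$. It sends $v_{I'}$ to $v_{I'\cap J}$ for $I'\subset I$. So it maps $\St$ onto the space $\mk{J*}$ of trees with ends $J$ and one further end $*$. Any two pairs in $H$ are connected by a sequence of rainbow triples in which consecutive triples share a pair. So the maps $\pi_T$, for rainbow triples $T\subseteq I$, are jointly injective.

\begin{lemma}\label{lem-noext}
Let $J\subseteq I$ be rainbow of size $k$. No linear map $\pi$ on $(N_K)_\R$ kills $v_{ab}$, induces $\pi_J$ on $\St$, and maps $\Sigma_K$ into $\mk{J*}$.
\end{lemma}
\begin{proof}
Suppose $\pi$ exists, and put $u_{xz}=\pi(v_{xz})$ for $x\in I$ and $z\in\{a,b\}$. The pair $xz$ crosses no subset of $J\setminus x$. So if $\sigma$ is a maximal cone of $\mk{J*}$ whose edges are subsets of $J\setminus x$, the cone spanned by $\sigma$ and $u_{xz}$ lies in $\mk{J*}$. Hence $u_{xz}$ lies in the span of $\sigma$.

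The spans of all maximal cones of a space of trees meet only in $0$, as one sees by projecting to four ends at a time. Thus $u_{xz}=0$ if $x\notin J$. If $x\in J$, the cones $\sigma$ are the maximal cones containing $v_{x*}=v_{J\setminus x}$. The same observation for the star of this ray gives $u_{xz}=\mu_{xz}v_{x*}$ for a scalar $\mu_{xz}$.

The relation $\sum_x v_{xz}=0$ gives $\sum_{x\in J}\mu_{xz}v_{x*}=0$. Since $v_{x*}=-\sum_{y\in J}v_{xy}$ and $k\geq 3$, the only relation among the $v_{x*}$ is that their sum vanishes. So $\mu_{xz}$ does not depend on $x$. It is zero for the element of $J$ that has the colour of $z$. Hence all $u_{xz}$ vanish. For $x\in J$ we now obtain $0=\pi(\sum_y v_{xy})=-v_{x*}$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmII}]
The first assertions follow from Theorem~\ref{thm-splits} and Example~\ref{ex-colour}. In type (iii), $K$ has edges $ac$ and $bc$ with $ab\notin\cS(K)$, so $\cS(K)$ is not closed.

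Suppose $K$ has an isolated vertex, so that it is of type (i). Sending that marking to infinity identifies $M_{0,K}$ with the projectivized complement of the graphic arrangement of bichromatic pairs among the other markings. So $\Sigma_K$ is supported on a Bergman fan, as in~\cite{Fry19,Fry22}. In type (ii) with $|A|=2$, giving the two elements of $A$ different colours does not change $\cS(K)$, and the previous case applies.

Let $K$ be of type (ii) with $|A|\geq 3$. Then $T_K$ is the torus of $A\times B$ matrices with nonzero entries, modulo scaling of rows and columns. A curve maps to the matrix $(p_{ab})$, and the closure of the image is the locus of rank at most two. This locus is singular at the class of the matrices of rank one. But a subvariety of a torus whose tropicalization is a Bergman fan with multiplicities $1$ is a linear space, by Katz and Payne~\cite[\S4]{KP11}. So $\Sigma_K$ is not supported on a Bergman fan.

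Finally, let $K$ be of type (i) without isolated vertices, and suppose that $\Sigma_K$ is supported on $B'(\mathsf M)$. Fix $ab$ as above. The support of $\St$ is invariant under no nonzero translation, because the same is true of its projections $\mk{T*}$. So $v_{ab}$ is not interior to a flag cone of dimension at least two. It is therefore a positive multiple of some $e_F$, and $\St$ has support $\cB_1\times\cB_2$ with $\cB_1=B'(\mathsf M|F)$. We claim that $|F|=1$.

Otherwise $\cB_1\neq 0$. For a rainbow triple $T$, the set $\pi_T(\cB_1)+\pi_T(\cB_2)$ is a tropical line. If both summands were nonzero, their sum would lie in a straight line or contain a two-dimensional cone. So $\pi_T$ kills exactly one factor. The four triples in a rainbow set $Q$ of size four kill the same factor. Indeed, the five-dimensional target of $\pi_Q$ is spanned by the images of the two factors, while the common kernel in it of one, two or three of the maps $\pi_T$ has dimension $3$, $1$ or $0$.

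Choose $T$ such that $\pi_T$ does not kill $\cB_1$, and extend it to a rainbow set $J\subseteq I$ of size $k$. By the last paragraph all triples in $J$ kill $\cB_2$, so $\pi_J$ kills $\cB_2$. The coordinate projection $B'(\mathsf M)\to\cB_1$ followed by $\pi_J$ now contradicts Lemma~\ref{lem-noext}. This proves the claim.

Thus the $v_{ab}$, for all bichromatic pairs, are positive multiples of distinct basis vectors $e_i$. For fixed $a$ the relation $\sum_b v_{ab}=0$ involves only some of them. This is impossible, since every proper subset of the $e_i$ is independent in $\R^E/\R\one$.
\end{proof}

\section{Tropicalizing modular compactifications}\label{sec-alg}

\subsection{Modular and tropical compactifications}
A \emph{modular compactification} of $M_{0,n}$ is a proper open substack $\cM$ of the component containing $M_{0,n}$ of the stack of reduced connected $n$-pointed curves. By Smyth~\cite[Theorems 1.9 and 1.21]{Smy13}, it is an algebraic space given by an \emph{extremal assignment}. This is a choice of a proper subset of \emph{assigned} vertices in every stable tree, such that a vertex obtained by contracting edges is assigned exactly when all the vertices mapping to it are. There is a birational morphism $\rho:\Mb{n}\to\cM$ with connected fibres~\cite[\S3]{MSAX}. It collapses each connected component of the assigned subcurve to a rational $m$-fold point, that is, a point locally isomorphic to the union of $m$ coordinate axes. Every component of the resulting curve has at least three special points.

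The axiom implies that whether a vertex is assigned depends only on the partition of $[n]$ into its branches. It also implies that any coarsening of an assigned partition, with at least three parts, is assigned. The \emph{collision complex} $K$ of $\cM$ consists of the sets of size at most one and the sets $I$ whose vertex is assigned in the tree with the single edge $I$. The smooth curves in $\cM$ form $M_{0,K}$.

An $m$-fold singular point $q$ of a curve in $\cM$ cuts the markings not at $q$ into $m$ sets, the \emph{sides} of $q$. A side is never a face of $K$, since its part of the tree contains an unassigned vertex. The sides, together with the singletons of the markings at $q$, form a partition $\Pi_q$. It is assigned if it has at least three parts.

Let $U$ be a variety that is closed in its intrinsic torus $T$. Its closure $\overline U$ in a toric variety $X(\Delta)$ of $T$ is a \emph{tropical compactification} if it is proper and the multiplication map $T\times\overline U\to X(\Delta)$ is flat and surjective. The support of $\Delta$ is then the tropicalization of $U$~\cite{Tev07}. We use the following theorem of Luxton and Qu~\cite{LQ11}. If some tropical compactification of $U$ has a smooth multiplication map, then every fan supported on the tropicalization gives a tropical compactification with a smooth multiplication map. In particular, these compactifications are normal.

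We also use a standard observation. Let $g:\Mb{n}\to X(\Delta)$ be a morphism that sends $M_{0,n}$ into the torus, and let $x\in\Mb{n}$. Then $g(x)$ lies in the orbit of the cone whose relative interior contains the image of $\sum_{D_I\ni x}v_I$, and this cone contains the image of each of these $v_I$. To see this, use an arc through $x$ transverse to the boundary.

\subsection{Nodal curves with smooth markings}

\begin{prop}\label{prop-nec}
Suppose $\cM$ has a closed embedding in a toric variety that sends $M_{0,K}$ into the dense torus. Then $K$ is of type {\upshape(i)}.
\end{prop}
\begin{proof}
It suffices to show that the union of two intersecting faces $I,J$ is a face, since $[n]$ is not a union of two faces. We may assume that $I$ and $J$ cross. Consider the curve $F\cong\mathbb P^1$ in $\Mb{n}$ obtained by varying the cross-ratio of a component with branches $I\cap J$, $I\setminus J$, $J\setminus I$ and $(I\cup J)^c$, keeping the rest fixed. Its three degenerate points lie on $D_I$, $D_J$ and $D_{I\triangle J}$.

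The vectors $v_I$ and $v_J$ map to zero, because $\rho$ sends general points of $D_I$ and $D_J$ into $M_{0,K}$. So the affine line $F\setminus D_{I\triangle J}$ maps into a single torus orbit, and therefore to a point. Hence $\rho$ contracts $F$, which means that the varying component is assigned. The first three branches are faces, so all vertices on them are assigned as well. Not every vertex can be assigned. It follows that $(I\cup J)^c$ is not a singleton and that $I\cup J$ is a face.
\end{proof}

From now on $K$ is of type (i). Let $E$ be a component of a curve $C$ in $\cM$. The \emph{flags} of $E$ are the singular points of $C$ on $E$, and the markings at the other points of $E$. Each marking lies \emph{beyond} exactly one flag of $E$. Give every singular flag a new colour of its own.

\begin{lemma}\label{lem-flags}
The flags of $E$ have at least three colours. Given four flags, no three of the same colour, there is a cross-ratio in $\Lambda_K$ with one index beyond each of them.
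\end{lemma}
\begin{proof}
If $E$ has no singular flag, all colours occur. If it has one, its other flags form a side, which is not monochromatic. If it has more, use that $E$ has three special points.

The markings beyond a singular flag include a side, so they have at least two colours. Choosing one at a time, we can therefore pick markings beyond the four flags so that no three have the same colour. The system $\cS(K)$ displays $ij|kl$ only if $ij$ or $kl$ is monochromatic. So it displays at most one of the three quartets on the chosen markings. Take the cross-ratio formed from the other two.
\end{proof}

Such a cross-ratio vanishes on $v_I$ whenever $I$ lies beyond a single flag of $E$. On stable curves over $C$, its value is a cross-ratio of the four flags. Place three flags of different colours at $0,1,\infty$. Then the position of every other flag is a M\"obius transform of one of these units.

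\begin{prop}\label{prop-nodal}
The space $\Mb{K}$ is the closure of $M_{0,K}$ in $X(\Sigma_K)$, and the multiplication map is smooth and surjective.
\end{prop}
\begin{proof}
The variety $\Mb{K}$ is smooth and proper, and the singular curves form a simple normal crossing divisor, cut out locally by the smoothing parameters of the nodes; see~\cite{BB} and~\cite[\S\S2--3]{New26}. A unit $m$ vanishes to order $\langle m,v_I\rangle$ along the component indexed by $I$. So the map $M_{0,K}\to T_K$ extends to a morphism $f:\Mb{K}\to X(\Sigma_K)$. The preimage of the orbit $O_\tau$ is the stratum of curves with dual tree $\tau$.

The positions of the flags are coordinates on this stratum. By Lemma~\ref{lem-flags} they are recovered from characters of $O_\tau$. So $f$ is injective on the stratum, and injective on its tangent spaces. Since $\Sigma_K$ is unimodular, there are characters dual to the rays of $\tau$, and they pull back to local equations of the boundary divisors through the stratum. Hence $f$ is injective, has injective differential, and is transverse to every orbit. Being proper, it is a closed embedding. It meets every orbit transversally, so the multiplication map is smooth and surjective.
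\end{proof}

\begin{ex}
Let $n=6$ and let $K$ consist of three disjoint edges. No marking is heavy. The map $\Mb{6}\to\Mb{K}$ contracts no curve, so it is an isomorphism. The fan $\Sigma_K$ lies in $\R^6$ and has $22$ rays and $68$ maximal cones. Thus $\Mb{6}$ is a tropical compactification of an open set strictly larger than $M_{0,6}$, with a fan that is not supported on a Bergman fan.
\end{ex}

\subsection{The general case}
Assume that $\cM$ satisfies (T1) and (T2). For a curve $C$ in $\cM$, let $\cR(C)$ consist of the following splits:
\begin{itemize}
\item for each node, with one side $A$ and set of markings $R$, the splits $AP$ with $P\subseteq R$;
\item for each triple point, its three sides.
\end{itemize}
None of these lies in $\cS(K)$. Let $\sigma_C\subseteq(N_K)_\R$ be the cone spanned by the $v_I$ with $I\in\cR(C)$.

\begin{lemma}\label{lem-fan}
The cones $\sigma_C$ form a fan $\Delta$ of which $\Sigma_K$ is a subdivision. For $x\in\Mb{n}$, the image of $\sum_{D_I\ni x}v_I$ lies in the relative interior of $\sigma_{\rho(x)}$.
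\end{lemma}
\begin{proof}
Since $R$ is monochromatic, $v_{AP}=v_A+\sum_{i\in P}(v_{A\cup\{i\}}-v_A)$ in $N_K$. Choose a maximal chain of subsets of $R$ for each node, and add the sides of the triple points. These splits are distinct edges of a stable curve over $C$. So they form a cone of $\Sigma_K$, and their vectors are independent. It follows that $\sigma_C$ is a product of rays and of cones over cubes, and that it is triangulated by the cones of $\Sigma_K$ with edges in $\cR(C)$.

Let $\rho(x)=C$. The edges of $x$ outside $\cS(K)$ belong to $\cR(C)$, and they include all sides of all singular points of $C$. The two sides of a node are opposite vertices of its cube. This proves the second assertion. It also shows that the $\sigma_C$ cover $\Sigma_K$.

Now let $\tau$ be a tree with edges in $\cR(C)$, and let $y\in\Mb{n}$ have dual tree $\tau$. We claim that $\sigma_{\rho(y)}$ is the smallest face of $\sigma_C$ containing $\tau$. Refine $\tau$ to the dual tree of a stable curve over $C$. A vertex of $\tau$ is assigned exactly when all vertices above it lie over a single point of $C$. This happens in two cases: the vertex lies between two consecutive edges of $\tau$ that come from the same node, or its edges are the three sides of a triple point. So if a node of $C$ contributes the chain $P_1\subset\dots\subset P_s$ to $\tau$, then $\rho(y)$ has a node with side $AP_1$ and markings $P_s\setminus P_1$. This node gives the face $[P_1,P_s]$ of the cube. A triple point of $C$ contributes to $\cR(\rho(y))$ exactly those of its sides that are edges of $\tau$. The claim follows.

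By the claim, every face of a cone $\sigma_C$ is again such a cone. If the relative interiors of $\sigma_C$ and $\sigma_{C'}$ meet, they share the relative interior of some $\tau$, and both cones equal $\sigma_{\rho(y)}$. So the cones form a fan.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmIII}]
Suppose $\cM$ is a tropical compactification of $M_{0,K}$, with fan $\Delta'$. Proposition~\ref{prop-nec} gives (T1), and then $\Delta'$ has the same support as $\Sigma_K$. Suppose a singular point $q$ violates (T2). We coarsen $\Pi_q$ to four parts $A,B,C,D$ as follows. If $q$ has at least three sides, then $\Pi_q$ has at least four parts. Let $A$ and $B$ be sides, let $C$ contain a third side, and let $D$ be a single part. If $q$ is a node, let $A$ be a side, let $C$ and $D$ be two markings of different colours at $q$, and let $B$ be the rest.

In both cases $AB$, $AC$ and $BC$ lie outside $\cS(K)$, and each of $A,B,C,D$ is a singleton or lies outside $\cS(K)$. By purity, there is a cone $\tau$ of codimension one in $\Sigma_K$ that has a vertex with these four branches. It lies in three maximal cones. The vertex is assigned, so $\rho$ contracts the closed one-dimensional stratum of $\tau$ in $\Mb{n}$. The cone of $\Delta'$ whose orbit contains the image point then contains all three maximal cones. Its dimension is at most $n-3$, which contradicts (B2). So (T2) holds.

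Conversely, assume (T1) and (T2). We first check that $\cM$ is normal. Nodes and rational triple points are Cohen--Macaulay of codimension at most two, so their deformations are unobstructed, and a reduced curve has no local-to-global obstructions. Hence the stack of unpointed curves is smooth at the curves occurring in $\cM$, and the smoothing parameters of the nodes are part of a system of coordinates. The stack of pointed curves is the $n$-th fibre power of the universal curve. No marking lies at a triple point. So near a point of $\cM$ this stack is, smooth-locally, a product of a smooth factor and normal toric varieties $\{x_1y_1=\dots=x_ry_r\}$. Thus $\cM$ is normal.

Let $\Delta$ be the fan of Lemma~\ref{lem-fan}, and let $Y$ be the closure of $M_{0,K}$ in $X(\Delta)$. By Proposition~\ref{prop-nodal} and the theorem of Luxton and Qu, $Y$ is a normal tropical compactification. Consider the morphism $g:\Mb{n}\to\Mb{K}\to Y$. By Lemma~\ref{lem-fan}, it sends the complete connected fibre $\rho^{-1}(C)$ into the affine orbit of $\sigma_C$, and hence to a point. As $\cM$ is normal, the rigidity lemma shows that $g$ descends to a proper birational morphism $h:\cM\to Y$.

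The cross-ratios of Lemma~\ref{lem-flags} vanish on $\sigma_C$, so they are characters of its orbit. Therefore $h(C)$ and the combinatorial type of $C$ determine the positions of all flags. These determine $C$, because rational $m$-fold points have no moduli. There are finitely many types, so $h$ is finite. Since $Y$ is normal, $h$ is an isomorphism. The assertion about $\Mb{K}$ is Proposition~\ref{prop-nodal}.
\end{proof}

\section{Tropical moduli spaces of smaller dimension}\label{sec-low}

We first show that every barycentric subdivision occurs among the complexes $\mk{K}$.

\begin{lemma}\label{lem-univ}
Let $\Gamma$ be a simplicial complex on a nonempty set $E$. Add three markings $0,g,g'$. Let $K$ consist of $\{0\}$ and of all subsets of $E\cup\{g,g'\}$ that are not of the form $\{g,g'\}\cup(E\setminus F)$ with $F\in\Gamma$. Then $K$ is a collision complex, and $\mk{K}$ is the cone over the barycentric subdivision of $\Gamma$.
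\end{lemma}
\begin{proof}
The excluded subsets are closed under enlargement inside $E\cup\{g,g'\}$, and they include that whole set. So $K$ is a collision complex. The splits outside $\cS(K)$ are the sets $\{0\}\cup F$ with $\emptyset\neq F\in\Gamma$. They all contain $0$ and avoid $g$, so two of them are non-crossing exactly when they are nested.
\end{proof}

In particular, every balanced fan has a subdivision isomorphic to some $\mk{K}$.

\begin{proof}[Proof of Theorem~\ref{thmV}]
(1) Let $C_1,\dots,C_s$ be disjoint minimal non-faces, with $s=2$ or $3$. Take $s$ vertices carrying the ends $C_1,\dots,C_s$, and join them by an edge or through one trivalent vertex. Attach the remaining ends one at a time to interior points of bounded edges. The result is a maximal cone of $\mk{K}$, of dimension
\[
n-3-\sum_{i=1}^s(|C_i|-2).
\]
So two disjoint non-faces of size two give a cone of dimension $n-3$. If there are three disjoint minimal non-faces and $\mk{K}$ is pure, then comparing $s=2$ with $s=3$ forces $|C_i|=2$ for all $i$. In both cases a balanced embedding has dimension $n-3$.

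Now let $w_1\geq\dots\geq w_n$ have sum greater than $4$. If $w_3+w_4>1$, then $12$ and $34$ are non-faces. Otherwise $w_i\leq 1/2$ for all $i\geq 4$. Starting from $\{1\}$, add indices $i\geq 4$ until the weight first exceeds $1$. Do the same starting from $\{2\}$, using new indices. This is possible since the total weight exceeds $4$, and each of the two sets weighs at most $3/2$. The remaining indices form a third non-face.

(2) For $1\leq r\leq m$, put $\epsilon=1/(2m)$ and $\gamma=(m+r)/(4m)$, and let $w=(1,\gamma,\gamma,\epsilon^m)$. Then $\gamma+m\epsilon\leq 1$, and $2\gamma+(m-j)\epsilon>1$ exactly when $j<r$. So $K_w$ is the complex of Lemma~\ref{lem-univ} for $\Gamma=\{F\subseteq[m]:|F|<r\}$. Hence $\mk{w}$ is the complex of flags of proper nonempty flats of the uniform matroid $U_{r,m}$. Its dimension $r-1$ is less than $n-3=m$, so $w$ is not heavy/light.

(3) We reduce from the NP-complete problem \textsc{Partition}~\cite{Kar72}. Given positive integers $a_1,\dots,a_m$ with sum $2s$, it asks whether some subset has sum $s$. We may assume that all $a_i<s$. To such a list attach the weights $w_i=a_i/(s-\frac12)$. A set is a non-face exactly when its sum is at least $s$. So the rays of $\mk{w}$ are the splits into two sides of equal sum, and any two of them cross. Such a complex has a balanced embedding unless it has exactly one ray. (With no rays it is a point.)

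Apply this construction to the list enlarged by $2s,2s,3s,3s$, which has half-sum $6s$. In an equal split, each side contains two of the new numbers. There is always the split with one side $\{3s,3s\}$. Any other equal split has $2s$ and $3s$ on each side, and one exists exactly when the original instance is solvable. So a balanced embedding exists exactly for solvable instances. This proves NP-hardness.

For coNP-hardness, take the weights of the original list and add one marking of weight $1/(2s-1)$. A set is still a non-face exactly when its original entries have sum at least $s$. Each equal split now gives two rays, according to the side of the new marking. These two rays span a cone, and rays from different equal splits cross. If the instance is solvable, some ray therefore lies in exactly one maximal cone, contrary to (B1). If it is not solvable, the complex is a point. So a balanced embedding exists exactly for unsolvable instances.
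\end{proof}

\begin{remark}
For $w=(1,\frac12,\frac12,\frac12,\frac12,\frac12)$, the complex $\mk{w}$ is the complex of flags of flats of $U_{3,5}$. So the bound $4$ in Theorem~\ref{thmV}(1) cannot be replaced by a number smaller than $7/2$. We have not determined the best constant.
\end{remark}

\end{document}
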